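# Embedded free boundary CMC annuli of nodoid type in the ball.

Claude

*Autonomous unpublished manuscript*

**Abstract:** An embedded annulus of non-zero constant mean curvature with free boundary in the unit ball has a mean convex side, which meets the unit sphere either in an annulus or in two discs. The non-rotational examples of Cerezo–Fernández–Mira are of the first kind. We prove that every annulus of this kind is either a piece of a nodoid, or is foliated by spherical curvature lines and has a prismatic symmetry group. No symmetry, stability or smallness is assumed. The main step is to show that the spectral genus of such an annulus is at most 3, even when it is only Alexandrov embedded.

**Classification AMS:** 53A10, 37K10

## 1 - Introduction.

**1.1 - Embedded annuli in the ball.** By a *free boundary annulus* we mean a smooth immersion $X:\Sigma\to\mathbb R^3$ of a compact annulus, of constant mean curvature $H>0$ with respect to a unit normal $N$, such that
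$$X=\nu\quad\text{along }\partial\Sigma\ ,\tag{1.1}$$
where $\nu$ is the outward unit conormal. It thus meets the unit sphere orthogonally from the inside. We call it *embedded* when it is a proper embedding into the closed unit ball. It then cuts the ball into two regions, and the one into which $N$ points is its *mean convex side*.

Nitsche claimed in [11] that free boundary annuli are rotational, and Wente asked in [16] whether this holds at least for embedded ones. Cerezo–Fernández–Mira showed in [4] that it does not. Their examples bifurcate from nodoids, and their mean convex sides meet the sphere in annuli. They were found by imposing that one family of curvature lines be *spherical*, that is, contained in spheres or planes. We prove that this ansatz is forced.

**Theorem 1.1, Embedded annuli**

*Let $X$ be an embedded free boundary annulus whose mean convex side meets the unit sphere in an annulus. Then either $X(\Sigma)$ is a rotationally symmetric piece of a nodoid, or*

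*(1) it is foliated by closed spherical curvature lines, among which are its two boundary curves; and*

*(2) for some $n\geqslant2$, its symmetry group is the prismatic group of order $4n$, generated by the reflections in one plane through the origin and in $n$ equiangular planes containing the normal line to that plane at the origin.*

We deduce this from a statement about immersed annuli. A free boundary annulus has no umbilics, and its boundary curves are curvature lines of the same family. We say that it is of *nodoid type* when this is the family of the smaller principal curvature.

A *filling* of $X$ is a compact, connected $3$-manifold with corners $W$, together with an immersion $\Phi:W\to\mathbb R^3$, with the following properties. The boundary of $W$ is the union of $\Sigma$ and a surface $\Omega$ with no closed component, called the *wall*, which meet along the edge $\partial\Sigma=\partial\Omega$. The map $\Phi$ extends $X$ and sends $\Omega$ into the unit sphere, and $N$ points into $W$. We call $X$ *Alexandrov embedded* when it has a filling. The spectral genus is defined in Section 2.3.

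**Theorem 1.2, The spectral genus**

*An Alexandrov embedded free boundary annulus of nodoid type has spectral genus $1$ or $3$. In the first case it covers a piece of a nodoid. In the second, it is foliated by closed spherical curvature lines, and has a plane of symmetry exchanging its boundary components.*

**Remark 1.1.** Both theorems are proven in Section 5.2.

**Remark 1.2.** The embedded annuli which are not of nodoid type are those whose mean convex side meets the sphere in two discs with boundaries of geodesic curvature greater than $H$. We do not treat them. Nor do we solve the period problem within the finite-dimensional family to which Theorem 1.1 leads.

**1.2 - Earlier work.** The closed analogue of our problem is settled by the theorems of Brendle [2] and Andrews–Li [1] on embedded CMC tori in $\mathbb S^3$. In the ball, Parise–Zhu [12] recently proved that the critical catenoid is the only embedded free boundary minimal annulus. For $H\neq0$, rotational examples are studied in [9], and surfaces with spherical curvature lines in [4], [15] and [16].

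Kilian–Smith [8], using Sklyanin's formalism [13], proved that every free boundary annulus is of finite type, with no bound on its spectral genus. Smith [14] then studied the isospectral flows which preserve the boundary condition, as a step towards a classification. The flows of Section 2.3 are those of Section 4.2 of [14]. The spectral curves that we meet have odd genus and real branch points, a case set aside in [14], and we work directly with Killing fields.

The plan of deforming isospectrally to a mirror symmetric object, and of counting roots of the spectral polynomial there, appears in the classification of Serrin bands by Hauswirth–Mira [7], which is inspired by Meeks–Pérez–Ros [10]. That isospectral flows preserve mean convex Alexandrov embeddedness is shown for cylinders in $\mathbb S^3$ by Hauswirth–Kilian–Schmidt [6]. The further ingredients needed here are the uniqueness of fillings (Lemma 3.2), an oscillation theorem for a non-self-adjoint problem attached to a convex arc (Theorem 4.1), and a second variation argument over the isospectral set (Lemma 5.2).

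**1.3 - Structure of paper.** In Section 2, we place any annulus of nodoid type in a compact isospectral family, and we find mirror symmetric members of this family. In Section 3, we show that if the original annulus is Alexandrov embedded, then the mirror plane of each such member cuts it along a convex arc of total curvature less than $\pi$. In Section 4, we locate the spectrum of such arcs. In Section 5, we combine these results.

## 2 - Killing fields and isospectral flows.

**2.1 - The Lax pair.** Identify $\Sigma$ conformally with $(\mathbb R/T\mathbb Z)\times[0,L]$. By (1.1), the boundary consists of curvature lines of geodesic curvature $1$. The Hopf differential is therefore a real constant multiple of $(dx+idy)^2$. It is non-zero, since a totally umbilic annulus would violate the Gauss–Bonnet theorem.

Suppose from now on that $X$ is of nodoid type. After rescaling the coordinates, the metric is $e^{2u}(dx^2+dy^2)$, and the principal curvatures in the $x$ and $y$ directions are $H-e^{-2u}$ and $H+e^{-2u}$. Then
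$$u_{xx}+u_{yy}+H^2e^{2u}-e^{-2u}=0\ ,\quad\text{and}\quad u_y=\varepsilon e^u\ \text{ along }\partial\Sigma\ ,\tag{2.1}$$
where $\varepsilon:=-1$ over $y=0$ and $\varepsilon:=1$ over $y=L$.

We identify $\mathfrak{sl}(2,\mathbb C)$ with $\mathbb C^3$, furnished with the complex bilinear dot and cross products. For $\lambda=e^{i\varphi}\in\mathbb C^*$, let $R$ be the rotation about $e_3$ by the complex angle $\varphi$, and set
$$s:=H\cos\varphi=\frac H2\Big(\lambda+\frac1\lambda\Big)\ .$$
The first equation of (2.1) is the flatness of $\omega:=Udx+Vdy$, where
$$U:=-He^ue_2+e^{-u}Re_2-u_ye_3\ ,\qquad V:=He^ue_1+e^{-u}Re_1+u_xe_3\ .\tag{2.2}$$
Let $F$ solve $F^{-1}dF=\omega\times$. At $\lambda=1$ we may take $F=(T_1,T_2,N)$, the principal frame of $X$. Define $Y$ by $Y\times=(\partial_\varphi F)F^{-1}|_{\varphi=0}$. Then $dY=F\partial_\varphi\omega=-dN-HdX$, which gives the Sym–Bobenko formula
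$$HX=-Y-N+\text{const}\ .\tag{2.3}$$
A *Killing field* is a solution of $d\xi=\xi\times\omega$ which is a Laurent polynomial in $\lambda$. We will use the following result.

**Theorem 2.1, Kilian–Smith [8]**

*Every solution of (2.1) over $\mathbb R\times[0,L]$ which is periodic in $x$ has a non-zero Killing field.*

The conventions of [8] differ from ours by a rescaling and a gauge transformation independent of $(x,y)$.

**2.2 - Potentials.** Let $e_\pm:=\frac12(e_1\mp ie_2)$, so that $Re_\pm=\lambda^{\pm1}e_\pm$. Grade the Lie algebra of $\mathbb C^3$-valued Laurent polynomials by giving $\lambda^me_\pm$ the *weight* $2m\mp1$ and $\lambda^me_3$ the weight $2m$. Let $\Pi_-$ retain the terms of negative weight and half of the term of weight $0$, and let $\Pi_+:=1-\Pi_-$.

This algebra is the direct sum of two real subalgebras. The first, $\mathfrak k$, consists of the elements which are real for $|\lambda|=1$. The second, $\mathfrak b$, is the sum of $i\mathbb Re_3$ and the terms of positive weight. For $\xi\in\mathfrak k$ and $\kappa\in\mathbb C$, the $\mathfrak k$-component of $\kappa\lambda^j\xi$ is
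$$\omega_{j,\kappa}(\xi):=\Pi_-(\kappa\lambda^j\xi)+\Pi_+(\bar\kappa\lambda^{-j}\xi)\ .$$
Denote $\chi(u):=-i(He^ue_++e^{-u}\lambda^{-1}e_-)$, the part of $U$ of weight $-1$. A *potential* of degree $d$ is an element $\xi\in\mathfrak k$ whose part of lowest weight is $(H/2\lambda)^d\chi(u)$ for some real number $u$. Let $\mathcal P_d$ be the manifold of such potentials. The next lemma is the Adler–Kostant–Symes construction (see [3]).

**Lemma 2.2**

*For $0\leqslant j\leqslant d$ and $\kappa\in\mathbb C$, the vector fields $\xi\times\omega_{j,\kappa}(\xi)$ are tangent to $\mathcal P_d$ and commute. Along their joint flow, the $\omega_{j,\kappa}$ are the components of a flat connection. They preserve $\xi\cdot\xi$, whose level sets in $\mathcal P_d$ are compact.*

**Proof:** Write $\kappa\lambda^j\xi=\omega+\zeta$ with $\omega\in\mathfrak k$ and $\zeta\in\mathfrak b$. Then $\xi\times\omega=-\xi\times\zeta$. This lies in $\mathfrak k$, has no weight below that of $\xi$, and acts on the lowest part of $\xi$ by a real variation of $u$. This proves tangency. For two such fields,
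$$\partial_1\omega_2-\partial_2\omega_1+\omega_1\times\omega_2$$
is the $\mathfrak k$-component of $\zeta_1\times\zeta_2$, which is zero. Flatness and commutativity follow. Finally, $\xi\cdot\xi$ bounds $\xi$ over the unit circle, and thus bounds all of its coefficients, including $e^u$ and $e^{-u}$. $\square$

Let $\partial_x$ and $\partial_y$ be the fields with $j=d$ and $\kappa=(2/H)^d$, $i(2/H)^d$. The part of lowest weight of the flow equations gives
$$(2\lambda/H)^d\xi=\chi(u)-(u_y+iu_x)e_3+(\text{terms of positive weight})\ ,\tag{2.4}$$
so that the connection is (2.2). Each potential thus *generates* a real analytic solution over $\mathbb R^2$ of the first equation of (2.1), together with a Killing field.

**2.3 - Boundary conditions.** Given real $A$ and $B$, set
$$\mathbf p:=-He_2-Ae_3\ ,\quad\mathbf q:=Re_2-Be_3\ ,\quad\mathbf n:=\mathbf p\times\mathbf q=HBe_1+ARe_1-H\sin\varphi\,e_3\ .$$
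Let $\mathfrak g(A,B)\subseteq\mathfrak k$ consist of the elements
$$\xi=a\mathbf p+\beta\mathbf q+c\mathbf n\ ,\qquad a,\beta,c\in\mathbb R[s]\ .\tag{2.5}$$
It is a subalgebra, since the dot products of $\mathbf p$ and $\mathbf q$ lie in $\mathbb R[s]$.

**Lemma 2.3**

*Let $\xi\in\mathcal P_d\cap\mathfrak g(A,B)$.*

*(1) The polynomials $a$ and $\beta$ have leading terms $e^us^d$ and $e^{-u}s^d$, $c=u_xs^{d-1}+\cdots$, and the Durham condition $u_y=Ae^u+Be^{-u}$ holds.*

*(2) For $1\leqslant j\leqslant d$, $\omega_{j,1}(\xi)\in\mathfrak g(A,B)$. The corresponding flows therefore preserve $\mathfrak g(A,B)$.*

*(3) For each $t\in\mathbb R$, a fixed real linear combination of $\omega_{1,1},\cdots,\omega_{d,1}$ replaces each coefficient $f$ in (2.5) by $(f(s)-f(t))/(s-t)$.*

**Proof:** The parts of lowest weight of $s^m\mathbf p$, $s^m\mathbf q$ and $s^m\mathbf n$ are non-zero multiples of $\lambda^{-m}e_+$, $\lambda^{-m-1}e_-$ and $\lambda^{-m-1}e_3$. Comparison with (2.4) gives (1).

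For $\mathbf v\in\{\mathbf p,\mathbf q,\mathbf n\}$ and $m>0$,
$$\Pi_-(\lambda^m\mathbf v)+\Pi_+(\lambda^{-m}\mathbf v)=0\ .$$
Both terms vanish unless $\mathbf v=\mathbf n$ and $m=1$, in which case they cancel. Consequently $\omega_{j,1}$ annihilates $\mathbf v$, and sends $(\lambda^m+\lambda^{-m})\mathbf v$ to $(\lambda^{m-j}+\lambda^{j-m})\mathbf v$, $\mathbf v$ or $0$ according as $j<m$, $j=m$ or $j>m$. This gives (2). Writing $t=\frac H2(\tau+\tau^{-1})$, the combination required in (3) is
$$\frac2H\sum_{j=1}^d\frac{\tau^j-\tau^{-j}}{\tau-\tau^{-1}}\,\omega_{j,1}\ .\qquad\square$$

Until Section 5.2 we only use $\mathfrak g_\varepsilon:=\mathfrak g(\varepsilon,0)$. Denote
$$\rho:=\sqrt{1+H^2}\ ,\qquad K(s):=\mathbf n\cdot\mathbf n=\rho^2-s^2\ ,\qquad b:=\xi\cdot\mathbf q=\beta-sa\ .$$
Up to a constant factor, $K$ is the determinant of Sklyanin's matrix. For $\xi\in\mathcal P_d\cap\mathfrak g_\varepsilon$,
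$$P:=\xi\cdot\xi=b^2+K(a^2+c^2)\tag{2.6}$$
is a real polynomial in $s$ with leading term $-2s^{2d+1}$.

**Lemma & Definition 2.4**

*The conformal factor $u$ of $X$ is generated by a potential of some degree $d$, whose Killing field $\xi$ is $T$-periodic, vanishes for no $\lambda\in\mathbb C^*$, and lies in $\mathfrak g_\varepsilon$ along $\partial\Sigma$. The curve of $\sqrt{P(s(\lambda))}$ has arithmetic genus $2d+1$, and we call this number the* spectral genus *of $X$.*

**Proof:** Along a boundary line, $U=e^u\mathbf p+e^{-u}\mathbf q$, and the equation $\xi_x=\xi\times U$ reads
$$a_x=(se^u-e^{-u})c\ ,\quad\beta_x=(\rho^2e^u-se^{-u})c\ ,\quad c_x=e^{-u}a-e^u\beta\ .\tag{2.7}$$
Let $\zeta$ be the field of Theorem 2.1. The coordinates of $K\zeta$ in the basis $(\mathbf p,\mathbf q,\mathbf n)$ are Laurent polynomials solving (2.7). Writing them as $f(s)+\lambda g(s)$, we see that (2.7) has non-zero solutions which are polynomial in $s$.

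For any such solution, let $m$ be the larger of the degrees of $a$ and $\beta$. Then $\deg c<m$, and the terms of degree $m$ in (2.7) show that $(a_m,\beta_m)=C(e^u,e^{-u})$ with $C$ constant. By Euclidean division, the polynomial solutions are the multiples of a unique one of least degree with $C=1$, which we call $\xi_\varepsilon$. By uniqueness it is real and periodic. By minimality its coordinates have no common zero, since a common zero at one point of the line persists along it.

Thus $\xi_\varepsilon\neq0$ where $K\neq0$. Where $K=0$, $s$ is real and $\sin\varphi$ is imaginary and non-zero. The vanishing of $\xi_\varepsilon\cdot e_3=-\varepsilon a-cH\sin\varphi$ then forces $a=c=0$, so that $\xi_\varepsilon\neq0$ there also.

Divide $\zeta$ by a rational function of $\lambda$ to obtain a field $\xi$ equal to $\xi_{-1}$ over $y=0$. Being parallel, $\xi$ has neither zeros nor poles in $\mathbb C^*$, lies in $\mathfrak k$, and is periodic. Over $y=L$ it is the product of $\xi_{1}$ by a rational function which has no zeros or poles in $\mathbb C^*$ and is real over the unit circle, that is, by a real constant.

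Finally, $\frac12(U-iV)=\chi(u)-\frac12(u_y+iu_x)e_3$. The Killing field equation therefore shows that the lowest part of $\xi$ commutes with $\chi(u)$, and so equals $f\lambda^{-m}\chi(u)$ for some function $f$. Since $\xi\cdot\xi$ is constant and $\chi\cdot\chi=-H/\lambda$, $f$ is constant. Evaluating over $y=0$, we see that $\xi$ takes values in $\mathcal P_d$, with $d$ the degree of $\xi_{-1}$. The next term of the same equation gives (2.4), and the result follows. $\square$

**2.4 - The isospectral set.** Suppose that $d\geqslant1$. Let $\mathcal O$ be the closure of the orbit of $\xi(0,0)$ under the flows of $\omega_{1,1},\cdots,\omega_{d,1}$, the last of which is translation in $x$. It is a compact, connected, invariant subset of $\mathcal P_d\cap\mathfrak g_{-1}$, over which $P$ is constant.

**Lemma 2.5**

*Each $\eta\in\mathcal O$ generates a free boundary annulus $X_\eta:\Sigma\to\mathbb R^3$ of nodoid type and mean curvature $H$, depending continuously on $\eta$ in the $C^\infty$ topology.*

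**Proof:** Using Lemma 2.2, extend $\xi$ and $F$ to $\mathbb R^2\times\mathbb R^d$, and extend $X$ by (2.3). Since the flows commute, $\xi$ remains $T$-periodic. Translation by $T$ thus changes $X$ by a rigid motion which is independent of the flow parameters, and is therefore the identity.

By Lemma 2.3, over each of the hyperplanes $y=0$ and $y=L$, the connection form $\omega$ takes values in $\mathfrak g_\varepsilon$. At $\varphi=0$ we have $\partial_\varphi s=0$ and $\partial_\varphi\mathbf q=-\varepsilon\mathbf p\times\mathbf q$, so that $\partial_\varphi=-\varepsilon\mathbf p\times$ over $\mathfrak g_\varepsilon$. Along these hyperplanes, therefore,
$$dY=\varepsilon F(\omega\times\mathbf p)=d(\varepsilon F\mathbf p)=-d(H\nu+N)\ .$$
By (2.3), $X-\nu$ is constant over each of them, and hence zero. Now rotate each annulus so that its frame at $(0,0)$ is that of the original one. It then depends continuously on $\eta$, and the conclusion passes to the closure of the orbit. $\square$

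We view $a$, $\beta$, $b$ and $c$ as polynomial-valued functions over $\mathcal O$. Let $D_t$ denote the derivative along the flow of Lemma 2.3 (3). Then
$$D_t\xi=-\frac{\xi\times(a(t)\mathbf p+\beta(t)\mathbf q+c(t)\mathbf n)}{s-t}\ ,$$
so that
$$D_tb(s)=K(s)\frac{a(s)c(t)-c(s)a(t)}{s-t}\ ,\qquad D_tc(s)=\frac{\beta(s)a(t)-a(s)\beta(t)}{s-t}\ .\tag{2.8}$$

Define $\xi^*(\lambda):=\mathrm{diag}(-1,1,1)\,\xi(1/\lambda)$. This involution preserves $\mathcal P_d$ and the function $u$. It reverses weights and the cross product, so that it reverses the $x$-flow and preserves the $y$-flow. It fixes $\mathbf p$ and $\mathbf q$, and sends $\mathbf n$ to $-\mathbf n$.

We call $\eta\in\mathcal O$ *symmetric* when $c=0$, that is, when $\eta^*=\eta$. Its Killing field then satisfies $\xi(-x,y)=\xi(x,y)^*$. In particular, $u$ is even in $x$, and $c$ also vanishes at $(0,L)$.

**Lemma 2.6**

*Let $e$ be real, with $|e|>\rho$ and $P(e)\leqslant0$, and suppose that $b(e)$ does not vanish identically over $\mathcal O$. Then every maximum of $b(e)^2$ over $\mathcal O$ is symmetric, and $a(e)\neq0$ there. In particular, symmetric points exist.*

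**Proof:** By (2.8), at a maximum, $a(e)c(t)=c(e)a(t)$ for all $t$. Since $\deg c<\deg a$, $c(e)=0$. By (2.6), $a(e)\neq0$, and so $c=0$. The hypotheses hold for all large $e$. $\square$

## 3 - Fillings.

We give each filling the flat metric induced by $\Phi$. Its faces meet at right angles. Since each component of $\Omega$ contains part of the edge, $W$ lies on the inner side of the sphere along $\Omega$. Both faces are thus strictly mean convex, and $\Omega$ is strictly convex.

**3.1 - Persistence.** We first show that fillings survive deformations.

**Lemma 3.1**

*If $X$ has a filling, then so does $X_\eta$ for all $\eta\in\mathcal O$.*

**Proof:** Let $E_\eta:\Sigma\times[0,\delta]\to\mathbb R^3$ be the normal exponential map of $X_\eta$, in the direction of $N$, for the metric $4|dx|^2/(1+|x|^2)^2$. The unit sphere is totally geodesic for this metric, so it contains the image of $\partial\Sigma\times[0,\delta]$, and each $E_\eta(\cdot,t)$ meets it orthogonally. By compactness, we may fix $\delta>0$ such that every $E_\eta$ is an immersion, and every $E_\eta(\cdot,t)$ has Euclidean mean curvature vector pointing strictly towards increasing $t$.

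Suppose that $X_\eta$ has a filling $W$. For small $t$, $E_\eta$ lifts to an embedding of $\Sigma\times[0,t]$ onto a neighbourhood of $\Sigma$ in $W$. We claim that this remains true up to $t=\delta$. At a first value of $t$ where it fails, one of two things happens.

The first is that an interior point of $\Sigma\times\{t\}$ reaches $\Omega$. A surface then touches the unit sphere from the inside with mean curvature vector pointing outwards, which is impossible.

The second is that two sheets of $\Sigma\times\{t\}$ touch. They are then tangent and ordered, with mean curvature vectors pointing towards one another. Comparing second fundamental forms gives a contradiction. This also applies at boundary points, since a quadratic form which is non-negative over a half-plane is non-negative. The claim follows.

For $\eta'$ close to $\eta$, replace $\Phi$ over this collar by the map which interpolates along spherical geodesics between $E_{\eta'}$, near $t=0$, and $E_\eta$, near $t=\delta$. This yields a filling of $X_{\eta'}$. The closeness required depends neither on $\eta$ nor on $W$. Since $\mathcal O$ is connected, the result follows. $\square$

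**3.2 - Uniqueness and symmetry.** An immersed surface can in general bound several different immersed domains. Frankel's argument [5] excludes this in the mean convex case.

**Lemma 3.2**

*Any two fillings $(W,\Phi)$ and $(W',\Phi')$ of $X$ are related by an isometry which is the identity over $\Sigma$ and carries $\Phi$ to $\Phi'$.*

**Proof:** Let $Z\subseteq W\times W'$ be the compact set where $\Phi(w)=\Phi'(w')$. It contains a diagonal copy of $\Sigma$. Call $(w,w')\in Z$ *good* if it lies on this diagonal, if $w$ and $w'$ are both interior points, or if both lie in the interiors of the walls. Call it *bad* otherwise. The good points form an open set, over which both projections are local isometries.

Suppose that a rectifiable path joins the diagonal to a bad point, and choose a shortest one. Since the walls are strictly convex, it is a straight segment which meets the boundaries only at its ends.

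Neither of its projections starts or ends on an edge. Indeed, a segment issuing from the edge enters the ball transversally. It is thus not normal to $\Sigma$, and can be shortened by moving its end along $\Sigma$. At the bad end, the shortened path lifts to $Z$ until it meets a bad point, which happens at the latest when it reaches $\Sigma$.

Exchanging $W$ and $W'$ if necessary, the bad end $(w,w')$ therefore has $w$ in the interior of a face $S$ of $W$, and $w$ and $w'$ do not both lie on the walls. Every nearby point of $Z$ with first component in $S$ is then bad. Lifting nearby paths as before, we see that the segment locally minimizes length in $W$ between $\Sigma$ and $S$. It is thus normal to both. However, the lengths of the neighbouring parallel segments define a function whose Laplacian is minus twice the sum of the mean curvatures at the two ends. This is negative, which is absurd.

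The set $Z_0$ of points which can be joined to the diagonal by rectifiable paths thus consists of good points, and rectifiable paths lift to it. It is therefore a covering of both $W$ and $W'$. The preimage of $\Sigma$ is the diagonal, so both coverings have degree $1$. $\square$

**Definition 3.3**

*A* short arc *is a smooth, unit speed, planar curve $\gamma:[0,\ell]\to\mathbb R^2$ of curvature $H+\mu$, with $\mu>0$, whose total curvature is less than $\pi$, and which satisfies $\gamma(0)=-\gamma'(0)$ and $\gamma(\ell)=\gamma'(\ell)$.*

**Lemma 3.4**

*If $X$ has a filling and $\eta\in\mathcal O$ is symmetric, then the restriction of $X_\eta$ to $\{0\}\times[0,L]$ is a short arc, with $\mu=e^{-2u}$.*

**Proof:** Since $u$ is even, $(x,y)\mapsto(-x,y)$ is induced by the reflection in a plane, which contains the origin by (1.1). The curve lies in this plane, and has curvature $H+e^{-2u}$.

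By Lemma 3.1, $X_\eta$ has a filling $W$. By Lemma 3.2, the reflection lifts to an isometry of $W$. Let $Q$ be the component of its fixed set which contains our curve. It is a compact flat surface meeting the faces of $W$ orthogonally. Its boundary consists of one or both of the curves $x=0$ and $x=T/2$, together with arcs of great circles. All of these have strictly positive geodesic curvature, and they meet at right angles, in at least two corners. By the Gauss–Bonnet theorem, their total curvature is at most $2\pi\chi(Q)-\pi\leqslant\pi$. The result follows, since the circular arcs contribute positively. $\square$

## 4 - The spectrum of a short arc.

**4.1 - The discriminant.** Let $\gamma$ be any short arc, and set $h:=s^2-H^2=1-K$. Consider, for $s\in\mathbb C$, the system
$$w'=v\ ,\qquad v'=hw+(s+\mu)z\ ,\qquad z'=-(s+\mu)v\ ,\tag{4.1}$$
which preserves $v^2+z^2-hw^2$. We call a solution *null* when this quantity vanishes. The *boundary conditions* are $v(0)=-w(0)$ and $v(\ell)=w(\ell)$.

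Let $(\hat w,\hat v,\hat z)$ solve the system obtained by adding $-1$ to the right-hand side of the second equation, with value $(0,-1,0)$ at $\ell$. Differentiation shows that
$$\hat v^2+\hat z^2-h\hat w^2+2\hat w=1\ ,\tag{4.2}$$
and that, for every solution of (4.1), the quantity
$$I:=(1-h\hat w)w+\hat vv+\hat zz$$
is constant. Evaluating at $0$, define the entire functions of $s$
$$\hat a:=\hat z(0)\ ,\quad\Delta_-:=1-\hat v(0)-\hat w(0)\ ,\quad\hat b:=-K\hat w(0)-\Delta_-\ ,\quad\Delta_+:=h\Delta_-+2K\ .$$
By the constancy of $I$, the solution of (4.1) with initial value $(a,-a,b)$ satisfies
$$w(\ell)-v(\ell)=b\hat a-a\hat b\ .\tag{4.3}$$
By (4.2), the *discriminant* $\Delta:=\hat b^2+K\hat a^2$ factorizes as
$$\Delta=\Delta_-\Delta_+\ .\tag{4.4}$$
The two factors have no common zero where $K\neq0$.

Finally, let $s_*$ be a point where
$$M(s):=\frac{(s^2-H^2)(s-H)^2}{s^2-\rho^2}$$
attains its minimum over the real $s$ with $|s|>\rho$. It depends only on $H$. Since $M(s)<M(-s)$ for $s>\rho$, we have $s_*>\rho$.

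**Theorem 4.1**

*For every short arc, the following hold.*

*(1) The zeros of $\Delta$ are real and at most double, and $\hat a$ vanishes at every double zero.*

*(2) Counted with multiplicity, the zeros of $\Delta$ in $]-\infty,s_*]$ are a double zero at $H$, two zeros in $]-\infty,-\rho[$, and one zero in $]\rho,s_*[$. The last three are zeros of $\Delta_+$.*

*(3) The simple zeros of $\Delta$ in $]s_*,\infty[$ come in pairs $e'<e$ such that, over $]e',e[$, $\Delta$ is positive and $\hat a$ has a zero.*

We will find real zeros by following the rotation of null solutions, and then check by counting that there are no others.

Let $s$ be real, with $|s|>\rho$. Set $k:=\sqrt h>1$ and $\alpha:=\arccos(1/k)$, so that $k\sin\alpha=\sqrt{-K}$. Real null solutions have the form $w\cdot(1,k\cos\vartheta,-k\sin\vartheta)$, where $w$ has no zeros and
$$\vartheta'=s+\mu-k\sin\vartheta\ .\tag{4.5}$$
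Let $\Theta_\pm(s)$ be the value at $\ell$ of the solution with $\vartheta(0)=-\pi\pm\alpha$. This corresponds to the initial value $(1,-1,\pm\sqrt{-K})$. By (4.3),
$$g_\pm:=\pm\sqrt{-K}\,\hat a-\hat b$$
is a positive multiple of $1-k\cos\Theta_\pm$, and $\Delta=g_+g_-$.

**Lemma 4.2**

*Let $s$ be real, with $|s|>\rho$. If a non-zero real null solution satisfies both boundary conditions, then $\Delta(s)=0$. The values of $z/w$ at the two ends are equal if $\Delta_+(s)=0$, and opposite if $\Delta_-(s)=0$.*

**Proof:** We may take the initial value to be $(1,-1,b)$, with $b^2=-K$. By (4.3), $\hat b=b\hat a$, and so $\Delta=0$. Since the solution is null and $I=0$, differentiation shows that $(\hat zv-\hat vz)/w$ is constant. Hence
$$\frac{z(\ell)}{w(\ell)}=-\hat a-b\hat v(0)=\frac{K\hat v(0)-\hat b}b=\frac{K+h\Delta_-}b\ .$$
This equals $-b$ if $\Delta_-=0$, and $b$ if $\Delta_+=0$. $\square$

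Define the increasing sequence $\alpha_1:=-\alpha$, $\alpha_2:=\alpha$, $\alpha_{j+2}:=\alpha_j+2\pi$. The *equations of level $j$* are
$$\Theta_-=\alpha_j\qquad\text{and}\qquad\Theta_+=\alpha_{j+1}\ .\tag{4.6}$$
Their solutions are zeros of $g_-$ and $g_+$ respectively. By Lemma 4.2, they are zeros of $\Delta_-$ for odd $j$, and of $\Delta_+$ for even $j$. A point where both $g_-$ and $g_+$ vanish counts twice.

**4.2 - Asymptotics.** Let $r:=\sqrt{2s}$ and $L:=\int_0^\ell\sqrt\mu$.

**Lemma 4.3**

*For all large integers $n$,*

*(1) $\Delta_-$ has $2n$ zeros in $|r|L<2n\pi$, and $\Delta_+$ has $2n+3$ zeros in $|r|L<(2n+1)\pi$; and*

*(2) at $rL=(n+1)\pi$, $\Theta_->\alpha_n$ and $\Theta_+>\alpha_{n+1}$.*

*Moreover, $\Delta_-$ has order $1/2$, and $\Delta_-$, $\Delta_+$ and $\hat b$ tend to $+\infty$ as $s\to-\infty$.*

**Proof:** Write $\mu=e^{-2u}$, and use the variable $y\in[0,L]$ with $y'=\sqrt\mu$. The functions $f_\pm:=\frac r2\big(e^{-u}\hat w\pm e^u(\hat z+s\hat w)\big)$ satisfy
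$$\partial_yf_-=r\hat v-u_yf_+\ ,\quad\partial_yf_+=-u_yf_-\ ,\quad\partial_y\hat v=-rf_--e^u+\mathrm O\big((|f_-|+|f_+|)/|r|\big)\ .$$
By Gronwall's inequality, all three functions are $\mathrm O(E)$, where $E:=e^{|\mathrm{Im}\,r|(L-y)}$. Substituting the third equation into the second and integrating by parts gives $f_+=\mathrm O(E/|r|)$. Variation of constants, with one integration by parts for the term $e^u$, then yields
$$\hat v(0)=-\cos(rL)+\mathrm O(E/|r|)\ ,\qquad\hat w(0)=e^{u(0)}\frac{\sin(rL)}r+\mathrm O(E/|r|^2)\ .$$
Since $\Delta_+=h(\Delta_--2)+2$,
$$\Delta_-=1+\cos(rL)+\mathrm O(E/|r|)\ ,\qquad\Delta_+=s^2\big(\cos(rL)-1+\mathrm O(E/|r|)\big)\ .$$
The last assertion follows, and Rouché's theorem in the variable $s$ gives (1).

For (2), define $\psi$ continuously, with $\psi=0$ at $\vartheta=-\pi/2$, by
$$\tan\Big(\frac\vartheta2+\frac\pi4\Big)=m\tan\frac\psi2\ ,\qquad m^2:=\frac{s+\mu+k}{s+\mu-k}\ .$$
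Then (4.5) becomes
$$\psi'=\sqrt{2s\mu+\mu^2+H^2}-\frac{m'}m\sin\psi\ .$$
As $s\to+\infty$, $m'/m$ remains bounded in $C^1$, and integration by parts gives $\psi(\ell)-\psi(0)=rL+\mathrm o(1)$. Furthermore, $m$ is of order $\sqrt s$, whilst $\tan(\pi/4+\alpha/2)$ is of order $s$. The values $\vartheta=-\pi-\alpha$, $-\pi+\alpha$ and $\alpha_j$ thus correspond to values of $\psi$ tending to $-\pi$, $0$ and $(j-1)\pi$ respectively, and (2) follows. $\square$

**4.3 - Location of the zeros.** The geometry of the arc enters through the next lemma.

**Lemma 4.4**

*For every short arc,*
$$\Theta_-(s_*)<\alpha_2\qquad\text{and}\qquad\Theta_+(s_*)<\alpha_3\ .\tag{4.7}$$

**Proof:** We first suppose that (4.7) holds with weak inequalities, and we show that they are then strict.

At $s=H$, with $N$ the normal of $\gamma$,
$$(\hat w,\hat v,\hat z)=\big(\tfrac12(1-|\gamma|^2),\,-\gamma\cdot\gamma',\,-\gamma\cdot N\big)\ ,$$
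which equals $(0,1,0)$ at $0$. Thus $\hat a(H)=\hat b(H)=0$ and $\Delta_+(H)=2$, so that $\Delta_-$ vanishes at least twice at $H$.

By Lemma 4.3 (2) and the intermediate value theorem, the equations of levels $3,5,\cdots,2n-1$ provide $2n-2$ further zeros of $\Delta_-$, all greater than $s_*$, with $rL<2n\pi$. By Lemma 4.3 (1), there are no others. By Hadamard's factorization theorem,
$$G:=\frac{\Delta_-}{(s-H)^2}=C\prod_i\Big(1-\frac s{s_i}\Big)\ ,\qquad C>0\ ,\quad s_i>s_*\ .$$
In particular, $G$ is positive and strictly decreasing over $]-\infty,s_*]$.

Now $\hat b(-\rho)=-\Delta_-(-\rho)<0$, so $\hat b$ vanishes at some $s_0<-\rho$. There $\Delta=K\hat a^2\leqslant0$, and so $\Delta_+(s_0)\leqslant0$. For real $s$ with $|s|>\rho$,
$$\Delta_+=|K|\,(MG-2)\ .$$
Since $M(s_*)G(s_*)<M(s_0)G(s_0)\leqslant2$, it follows that
$$\Delta_+(s_*)<0<\Delta_-(s_*)\ .\tag{4.8}$$
Thus neither $g_-$ nor $g_+$ vanishes at $s_*$, and the inequalities are strict.

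Condition (4.7) is therefore both open and closed along continuous families of short arcs with the same $H$. It remains to join every short arc to one which satisfies it.

Parametrize the arc by its tangent angle $\theta\in[-\theta_0,\theta_0]$, where $\theta_0<\pi/2$. It is determined by its radius of curvature $\varrho$, subject to
$$0<\varrho<\frac1H\ ,\qquad\int_{-\theta_0}^{\theta_0}\varrho\,e^{i\theta}d\theta=2\cos\theta_0\ .$$
These conditions are convex. They are satisfied by the constant $\cot\theta_0$, which is a weighted mean of $\varrho$. We may thus deform the arc to a circular one, and then let $\theta_0$ increase towards $\pi/2$. Its length then tends to $0$ and its total curvature to $\pi$. By (4.5), $\Theta_-(s_*)\to\alpha_1$ and $\Theta_+(s_*)\to\alpha_2$, so that (4.7) eventually holds. $\square$

**Proof of Theorem 4.1:** All conclusions of the preceding proof now apply. In particular, the zeros of $\Delta_-$ are known.

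We have $\Delta_+(\pm\rho)=\Delta_-(\pm\rho)>0$. By (4.8), $\Delta_+$ has a zero in $]\rho,s_*[$. Since $\Delta_+(s_0)\leqslant0$ and $\Delta_+\to+\infty$ at $-\infty$, it has two zeros in $]-\infty,-\rho[$, counted with multiplicity. By (4.7) and Lemma 4.3 (2), the levels $2,4,\cdots,2n$ provide $2n$ more. By Lemma 4.3 (1), there are no others. This proves (2).

The count also shows that, for each $j\geqslant2$, each equation of (4.6) has exactly one solution $s_j^\pm$ in $]s_*,\infty[$, and that these are simple zeros of $g_\pm$. A multiple zero of $\Delta$ in this interval is thus double, with $g_+=g_-=0$, so that $\hat a=0$. If the two zeros in $]-\infty,-\rho[$ coincide, then they equal $s_0$, and again $\hat a=0$. This proves (1).

Since $\Theta_-<\Theta_+<\Theta_-+2\pi$, at a solution of either equation of level $j+1$ we have $\Theta_->\alpha_j$ and $\Theta_+>\alpha_{j+1}$. Both $s_j^\pm$ therefore precede both $s_{j+1}^\pm$. Since $\Delta(s_*)<0$, $\Delta$ is positive between $s_j^-$ and $s_j^+$ whenever these differ. Over this interval $g_+$ and $g_-$ have the same sign, and they vanish at opposite ends. Hence $g_+-g_-=2\sqrt{-K}\,\hat a$ changes sign. This proves (3). $\square$

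## 5 - The spectral genus.

**5.1 - Roots of the spectral polynomial.** Let $X$ be Alexandrov embedded and of nodoid type, with $d\geqslant1$.

Let $\eta\in\mathcal O$ be symmetric. Along $x=0$, $u_x$ vanishes. For $\lambda\neq\pm1$, write a vector field along this line as
$$\zeta=-Hwe_2+(z+sw)\mathbf q-ve_3\ .$$
In terms of arc length, the equation $\zeta_y=\zeta\times V$ is then exactly (4.1), and $\zeta\cdot\zeta=v^2+z^2-hw^2$. At either end, the boundary condition states that $\zeta$ lies in the span of $\mathbf p$ and $\mathbf q$, in which case $(w,z)=(a,b)$.

The Killing field of $\eta$ satisfies both boundary conditions. By (4.3), $b\hat a=a\hat b$, so that, by (2.6),
$$a^2\Delta=\hat a^2P\ .\tag{5.1}$$
Here $\Delta$ is the discriminant of the arc of Lemma 3.4, to which Theorem 4.1 applies.

**Lemma 5.1**

*The roots of $P$ are real and simple, and lie outside $[-\rho,\rho]$. For every symmetric point, they are exactly the simple zeros of $\Delta$.*

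**Proof:** At the original potential $\xi(0,0)$, the polynomials $a$, $b$ and $c$ have no common zero. By (2.6), $P$ is thus positive over $]-\rho,\rho[$, and a root at $\pm\rho$ would be simple. By (5.1) at any symmetric point, such a root would be a zero of $\Delta$, contradicting Theorem 4.1.

Now let $e=s(\lambda)$ be a root of $P$, so that $K(e)\neq0$ and $\lambda\neq\pm1$. Let $\eta$ be symmetric, and approximate it by points of the orbit of $\xi(0,0)$. Their Killing fields $\xi_m$ are null and non-zero at $\lambda$. At $(0,0)$ and $(0,L)$, $\xi_m^*(\lambda)$ is the reflection of $\xi_m(\lambda)$ in $\mathbf n^\perp$. Normalizing and passing to the limit, we obtain non-zero null solutions $\zeta$ and $\zeta^*$ of (4.1), related in the same way at both ends.

If $\zeta=\zeta^*$, then $\zeta$ satisfies both boundary conditions, and (4.3) gives $\Delta(e)=0$. Otherwise, $\zeta-\zeta^*$ is a non-zero solution parallel to $\mathbf n$ at both ends. Every solution orthogonal to $\mathbf n$ at one end is then orthogonal to it at the other, so that $\hat a(e)=\hat b(e)=0$. In either case $\Delta(e)=0$, and $e$ is real by Theorem 4.1.

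By (2.6), $b(e)\neq0$ at the original potential. Lemma 2.6 thus provides a symmetric point with $a(e)\neq0$. If $e$ were a multiple root of $P$, then, by (5.1), it would be a multiple zero of the discriminant of this point, and hence a zero of $\hat a$. By (5.1) again, $\Delta$ would vanish to order at least $4$, which is absurd. The last assertion now follows upon comparing the parities of the orders of vanishing in (5.1). $\square$

**Lemma 5.2**

*The polynomial $P$ has no root greater than $s_*$. Consequently $d=1$, and the three roots of $P$ are zeros of $\Delta_+$ at every symmetric point.*

**Proof:** Suppose that the largest root $e$ exceeds $s_*$. Let $\eta$ maximize $b(e)^2$ over $\mathcal O$. By Lemma 2.6, $\eta$ is symmetric and $a(e)\neq0$.

By Lemma 5.1 and Theorem 4.1 (3), there is a root $e'<e$ such that, over $]e',e[$, $\Delta$ is positive and $\hat a$ has a zero. By (5.1), $P$ is positive over this interval, and $a$ has a zero there. Let $t_0$ be the largest such zero. Then
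$$a(e)\,a'(t_0)\geqslant0\qquad\text{and}\qquad b(e)\,b(t_0)>0\ ,\tag{5.2}$$
the latter because $b^2=P+|K|a^2$ is positive over $]e',e]$.

Consider the Hessian $\mathcal H(t,t'):=D_{t'}D_tb(e)$ at $\eta$. The flows commute and preserve $\mathcal O$, so $b(e)\mathcal H$ is symmetric and negative semi-definite. By (2.8),
$$D_{t_0}c(s)=-b(t_0)\frac{a(s)}{s-t_0}\ .$$
Since $c=0$ at $\eta$, a second application of (2.8) gives
$$\mathcal H(t,t_0)=K(e)\,\frac{a(e)D_{t_0}c(t)-a(t)D_{t_0}c(e)}{e-t}=|K(e)|\,\frac{a(e)b(t_0)}{e-t_0}\cdot\frac{a(t)}{t-t_0}\ .$$
By (5.2), $b(e)\mathcal H(t_0,t_0)\geqslant0$. Semi-definiteness now forces $\mathcal H(t,t_0)=0$ for all $t$, which contradicts the last formula.

By Theorem 4.1 (2), $P$ therefore has at most three roots, all zeros of $\Delta_+$. Since they are simple and $\deg P=2d+1$, the result follows. $\square$

**5.2 - Proofs of main results.** It remains to describe the geometry of annuli with $d\leqslant1$.

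**Proof of Theorem 1.2:** By Lemma 5.2, $d\leqslant1$. If $d=0$, then $\xi=U$, so that $\xi_x=0$ and $u$ is independent of $x$. The annulus is then invariant under a one-parameter group of isometries fixing the origin. It is thus a Delaunay surface whose meridians carry the larger principal curvature, that is, a nodoid.

Suppose that $d=1$. At any point of $\Sigma$, (2.4) allows us to write
$$\xi=sU-Hu_x\sin\varphi\,e_3+(m_1e_1+m_2e_2+m_3e_3)+R(m_1'e_1+m_2'e_2)\ ,$$
with real coefficients. The function $\xi\cdot\xi=P(s)$ is even in $\varphi$. The vanishing of its odd part reads
$$Hu_xu_y=He^um_1'+e^{-u}m_1\ ,\qquad Hu_xm_3=m_2m_1'-m_1m_2'\ .$$
Suppose that $u_x\neq0$ at this point, and set $A:=m_1'/u_x$ and $B:=m_1/(Hu_x)$. With $\mathbf p$, $\mathbf q$ and $\mathbf n$ defined by these constants, the two relations state that
$$\xi=(se^u-m_2/H)\mathbf p+(se^{-u}+m_2')\mathbf q+u_x\mathbf n\in\mathfrak g(A,B)\ .$$
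By Lemma 2.3, $u_y=Ae^u+Be^{-u}$ along the whole horizontal line through this point. The vector
$$T_2-BN-(A+BH)X$$
is then constant along this line, whose image therefore lies in a sphere or a plane. Since $u$ is analytic, such lines are dense, and by continuity every horizontal line is spherical.

We now construct the plane of symmetry. Since $c=u_x$, every critical point of $u(\cdot,0)$ gives a symmetric point of $\mathcal O$, and we may suppose that $x=0$ is one of them. Let $(a,\beta,0)$ and $(\tilde a,\tilde\beta,0)$ be the coordinates of $\xi$ at $(0,0)$ and $(0,L)$. By Lemmas 4.2 and 5.2, the polynomial $\beta\tilde a-\tilde\beta a$ vanishes at the three roots of $P$. Since its degree is at most $2$, it is zero. As $a$ and $\beta$ are coprime, Lemma 2.3 (1) gives $(\tilde a,\tilde\beta)=(a,\beta)$. That is,
$$\xi(0,L)=\mathrm{diag}(1,1,-1)\,\xi(0,0)\ .$$
This involution preserves $\mathcal P_d$ and the function $u$, and reverses every flow. Hence $u(-x,L-y)=u(x,y)$ and, since $u$ is even in $x$,
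$$u(x,L-y)=u(x,y)\ .$$
By the fundamental theorem of surface theory, this symmetry is induced by the reflection in a plane, which contains the origin by (1.1). $\square$

**Proof of Theorem 1.1:** The closure of the mean convex side is a filling, whose wall $\Omega$ is an annulus. The geodesic curvature of $\partial\Omega$ in $\Omega$ is the principal curvature of $X$ along $\partial\Sigma$. By the Gauss–Bonnet theorem, its integral is $-\mathrm{Area}(\Omega)<0$. It is therefore the smaller principal curvature, and Theorem 1.2 applies. It only remains to determine the symmetry group when $d=1$.

In this case $u(\cdot,0)$ is analytic, and it is not constant, for otherwise (2.7) would have a solution of degree $0$. We have seen that $u$ is even in $x$ about each critical point of $u(\cdot,0)$. These critical points are thus equally spaced, and are alternately maxima and minima. Let $2n$ be their number. They are the critical points of the geodesic curvature $H-e^{-2u}$ of a simple closed spherical curve, so that $n\geqslant2$ by the four vertex theorem.

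The reflections about these points, together with $y\mapsto L-y$, generate a group $D_n\times\mathbb Z_2$ of order $4n$. They are induced by reflections in planes through the origin, and the action is faithful since $X$ is an embedding. Conversely, any symmetry of $X(\Sigma)$ induces a conformal or anticonformal automorphism of $\Sigma$ preserving $u$. It permutes the $2n$ maxima of $u|_{\partial\Sigma}$, each of which has a stabilizer of order at most $2$. There are therefore no other symmetries. $\square$

## A - Bibliography.

[1] Andrews B., Li H., Embedded constant mean curvature tori in the three-sphere, *J. Diff. Geom.*, **99**, (2015), 169–189

[2] Brendle S., Embedded minimal tori in $\mathbb S^3$ and the Lawson conjecture, *Acta Math.*, **211**, (2013), 177–190

[3] Burstall F. E., Ferus D., Pedit F., Pinkall U., Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras, *Ann. of Math.*, **138**, (1993), 173–212

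[4] Cerezo A., Fernández I., Mira P., Annular solutions to the partitioning problem in a ball, arXiv:2212.07986

[5] Frankel T., On the fundamental group of a compact minimal submanifold, *Ann. of Math.*, **83**, (1966), 68–73

[6] Hauswirth L., Kilian M., Schmidt M. U., Mean-convex Alexandrov embedded constant mean curvature tori in the 3-sphere, arXiv:1309.4278

[7] Hauswirth L., Mira P., All Serrin bands are unduloidal, arXiv:2610.20581

[8] Kilian M., Smith G., On the elliptic sinh-Gordon equation with integrable boundary conditions, *Nonlinearity*, **34**, (2021), 5119–5135

[9] Lang E., Scharrer C., Delaunay surfaces with free boundary on the unit 2-sphere, arXiv:2608.15387

[10] Meeks W. H., Pérez J., Ros A., Properly embedded minimal planar domains, *Ann. of Math.*, **181**, (2015), 473–546

[11] Nitsche J. C. C., Stationary partitioning of convex bodies, *Arch. Rational Mech. Anal.*, **89**, (1985), 1–19

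[12] Parise D., Zhu J. J., Uniqueness of free boundary minimal annuli, arXiv:2609.17512

[13] Sklyanin E. K., Boundary conditions for integrable equations, *Funct. Anal. Appl.*, **21**, (1987), 164–166

[14] Smith G. A., On the elliptic sinh-Gordon equation with integrable boundary conditions II - Baker–Akhiezer theory, arXiv:2412.07896

[15] Wente H. C., Constant mean curvature immersions of Enneper type, *Mem. Amer. Math. Soc.*, **100**, no. 478, (1992)

[16] Wente H. C., Tubular capillary surfaces in a convex body, in *Advances in geometric analysis and continuum mechanics*, Concus P., Lancaster K. (eds.), International Press, (1995), 288–298
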